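\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\lf}{\mathfrak{l}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Irreducibility of Fekete polynomials and their shifts]{Irreducibility of Fekete polynomials of Dirichlet characters and of their shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the factorization of polynomials whose coefficients run through one period of a Dirichlet character modulo a prime $p$. Combining a method of Ljunggren with the arithmetic of Gauss sums and with reductions modulo prime ideals, we show that for every large $p$, the Fekete polynomials of all but $(\log p)^{10}$ characters are irreducible up to cyclotomic factors. The same holds for all but $O((\log p)^{10})$ cyclic shifts of the Legendre symbol, that is, for Turyn polynomials. The excluded cases are explicit, and they contain the unshifted Legendre symbol.
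\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The analytic properties of polynomials with Legendre symbols as coefficients have been investigated since the work of Fekete and P\'olya on their real zeros, for instance by Conrey, Granville, Poonen and Soundararajan \cite{CGPS} (zeros on the unit circle) and by Klurman, Lamzouri and Munsch \cite{KLM} (Mahler measure). Much less is known about their factorization.

\subsection{Fekete polynomials}

Let $p$ be an odd prime and let $\chi$ be a nontrivial Dirichlet character modulo $p$. Its \emph{Fekete polynomial} is
\[F_\chi(x)=\sum_{n=1}^{p-1}\chi(n)x^n.\]
It vanishes at $0$ and $1$, and also at $-1$ if $\chi$ is even.

For the Legendre symbol, Min\'a\v{c}, Nguyen and T\^an \cite{MNT1} conjectured from numerical evidence that an irreducible polynomial remains once these roots are removed, and even that its Galois group is as large as possible. They recall the definition for a general character in \cite{MNT2}, where they study quadratic characters of composite conductor; principal characters are the subject of \cite{CMNT}. These works describe cyclotomic factors and verify irreducibility by computer in many cases. We are not aware of an earlier theorem giving irreducibility for most characters of a given modulus.

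\subsection{Shifts}

The period over which one sums may start at any integer $t$, which gives
\begin{equation}\label{eq:defF}
F_{\chi,t}(x)=\sum_{n=0}^{p-1}\chi(n+t)x^n.
\end{equation}
This depends only on $t$ modulo $p$, and $F_\chi=F_{\chi,0}=xF_{\chi,1}$. We may therefore assume that $1\le t\le p-1$, the Fekete polynomial corresponding to $t=1$.

For the Legendre symbol, these are the \emph{Turyn polynomials}. Those with $t$ close to $p/4$ are known for their large merit factor \cite{HJ} and their large Mahler measure \cite{Mos}.

\subsection{Comparison with random polynomials}

The irreducibility of random polynomials of large degree with bounded coefficients has been established in several models: see \cite{BV} and \cite{BKK} for independent coefficients, and \cite{VX} for random multiplicative ones. These methods average over families much larger than any power of the degree. They do not apply to the polynomials \eqref{eq:defF}, of which there are fewer than $p^2$.

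\subsection{Overview of the results}

All the polynomials \eqref{eq:defF} have coefficients in $K=\Q(\mu_{p-1})$, and we prove irreducibility over this field. We call a polynomial \emph{cyclotomic} if all its roots are roots of unity. In the statements below, $p$ is any prime larger than an absolute constant.

\subsubsection{Characters of large order}

\begin{theorem}[Fekete polynomials]\label{thm:order}
Let $\chi$ be a character modulo $p$ of order $m\ge(\log p)^5$ and let $1\le t\le p-1$. Then $F_{\chi,t}$ is the product of a cyclotomic polynomial of degree at most $2(p-1)/m$ and of a polynomial which is irreducible over $K$.

In particular, $F_\chi(x)/x$ is irreducible up to cyclotomic factors for all characters modulo $p$, with at most $(\log p)^{10}$ exceptions.
\end{theorem}

\subsubsection{Shifts of the Legendre symbol}

For characters of small order, the relevant quantity is
\begin{equation}\label{eq:defD}
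D(t)=\gcd(t,p+1)+\gcd(t-1,p-1).
\end{equation}

\begin{theorem}[Turyn polynomials]\label{thm:shift}
Let $\chi$ be the Legendre symbol, or more generally a nontrivial character modulo $p$ of prime power order. Let $1\le t\le p-1$ satisfy $D(t)\le 2p/(\log p)^5$. Then $F_{\chi,t}$ is the product of a cyclotomic polynomial of degree at most $D(t)$ and of a polynomial which is irreducible over $K$.

The condition on $D(t)$ fails for only $O((\log p)^{10})$ values of $t$.
\end{theorem}

\begin{example}
For $t=\lfloor p/4\rfloor$ we have $D(t)\le10$, so this Turyn polynomial has an irreducible factor of degree at least $p-11$.
\end{example}

For most shifts, we can also determine the cyclotomic factor.

\begin{theorem}\label{thm:almostAll}
If $\chi$ is the Legendre symbol, then $F_{\chi,t}(x)/(x-1)$ is irreducible over $K$ for all but $O\big(p/(\log p)^{1/5}\big)$ values of $1\le t\le p-1$.
\end{theorem}

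\begin{remark}
We do not prove the conjecture of \cite{MNT1} itself: it concerns $m=2$ and $t=1$, where $D(t)=p$. In that case, our method shows only that there are at most $(\log p)^5$ non-cyclotomic irreducible factors. See Section \ref{subsec:ranges}.
\end{remark}

\subsection{Structure of the paper}
\begin{itemize}
\item In Section \ref{sec:setup}, we fix notation and write $F_{\chi,t}=SN$, where $S$ is the largest self-inversive factor.
\item In Section \ref{sec:heights}, we bound the heights of the roots and deduce that factors of small degree are cyclotomic.
\item In Section \ref{sec:flip}, we prove that $N$ is irreducible or constant, for every $\chi$ and every $t$.
\item In Section \ref{sec:reductions}, we bound the degree of $S$ by reducing it modulo prime ideals, which gives Theorems \ref{thm:order} and \ref{thm:shift}.
\item In Section \ref{sec:cyclotomic}, we prove Theorem \ref{thm:almostAll} by comparing short character sums with random walks.
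\end{itemize}

\section{Technical setup}\label{sec:setup}

We let $e(z)=e^{2i\pi z}$ and $\zeta=e(1/p)$. We write $\Oc$ for the ring of integers of $K\subset\C$, $\Phi_n$ for the $n$th cyclotomic polynomial, and $\|a\|$ for the distance from an integer $a$ to the nearest multiple of $p$. Implied constants are absolute.

Throughout, $\chi$ is nontrivial, $1\le t\le p-1$ and $F=F_{\chi,t}$. The degree of $F$ is $p-2$ if $t=1$, and $p-1$ otherwise. Its leading and constant coefficients are roots of unity. Hence its roots are algebraic units, and its monic factors in $K[x]$ lie in $\Oc[x]$ and have a unit as constant term.

\subsection{Values at roots of unity}

Let $\tau(\chi)=\sum_n\chi(n)\zeta^n$ be the Gauss sum, of modulus $\sqrt p$. Then
\begin{equation}\label{eq:gauss}
F_{\chi,t}(\zeta^k)=\tau(\chi)\,\overline\chi(k)\,\zeta^{-kt}\qquad(k\in\F_p).
\end{equation}
In particular, $F(1)=0$ and $F$ is coprime to $\Phi_p$.

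\subsection{The self-inversive part}

For $P\in\C[x]$ with $P(0)\neq0$, let $P^*(x)=x^{\deg P}\overline P(1/x)$, where $\overline P$ has the conjugate coefficients. This is a multiplicative involution which preserves $\Oc[x]$ and replaces each root $\alpha$ by $1/\overline\alpha$. Moreover, $|P^*|=|P|$ on the unit circle. We call $P$ \emph{self-inversive} if $P^*$ is a scalar multiple of $P$. Cyclotomic polynomials are self-inversive.

A change of variable in \eqref{eq:defF} gives
\begin{equation}\label{eq:star}
F_{\chi,t}^*=\chi(-1)F_{\overline\chi,t^*},\qquad
t^*=\begin{cases}1&\text{if }t=1\\ p+1-t&\text{if }2\le t\le p-1.\end{cases}
\end{equation}

\begin{definition}
We let $S=S_{\chi,t}\in\Oc[x]$ be the monic greatest common divisor of $F$ and $F^*$, and we let $N=N_{\chi,t}=F/S$.
\end{definition}

The polynomial $S$ is self-inversive, so $N^*$ is a scalar multiple of $F^*/S$. Thus $N$ and $N^*$ are coprime.

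\subsection{Comparison of shifts}

For an integer $1\le s<p$, let
\[P_{t,s}(x)=\sum_{j=0}^{s-1}\chi(t+j)x^j.\]
Since $x^sF_{\chi,t+s}(x)=\sum_{n=s}^{p+s-1}\chi(n+t)x^n$, we have
\begin{equation}\label{eq:shift}
F_{\chi,t}(x)-x^sF_{\chi,t+s}(x)=(1-x^p)P_{t,s}(x).
\end{equation}

\begin{lemma}\label{lemma:shift}
If $1\le t,u\le p-1$ are distinct, then every common factor of $F_{\chi,t}$ and $F_{\chi,u}$ has degree at most $\|u-t\|$.
\end{lemma}
\begin{proof}
Up to exchanging $t$ and $u$, we have $u\equiv t+s\pmod p$ with $s=\|u-t\|$. A common factor is coprime to $\Phi_p$, so it divides $(1-x)P_{t,s}$ by \eqref{eq:shift}. The latter has degree at most $s$, and it is nonzero because $\chi(t)\ne0$.
\end{proof}

\section{Factors of small degree}\label{sec:heights}

We denote by $h$ the absolute logarithmic Weil height. For an algebraic integer $\alpha$ in a number field $E$, it is the average of $\log\max(1,|\sigma\alpha|)$ over the embeddings $\sigma:E\to\C$.

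\subsection{Heights of the roots}

\begin{lemma}\label{lemma:lower}
Every complex root $\alpha$ of $F$ satisfies
\[|\Phi_p(\alpha)|\ge p^{-3/2}\max(1,|\alpha|)^{p-1}.\]
\end{lemma}
\begin{proof}
Assume first that $|\alpha|\le1$. We have $|F'|\le p^2/2$ on the closed unit disc, and $|F(\zeta^k)|=\sqrt p$ for $k\neq0$. Hence $|\alpha-\zeta^k|\ge2p^{-3/2}$ for these $k$. The expansion
\[\frac1{\Phi_p(x)}=\frac1p\sum_{k=1}^{p-1}\frac{\zeta^k(\zeta^k-1)}{x-\zeta^k}\]
then gives $|\Phi_p(\alpha)|^{-1}\le p^{3/2}$.

If $|\alpha|>1$, the previous case applies to $1/\overline\alpha$, which is a root of $F_{\overline\chi,t^*}$ by \eqref{eq:star}. It remains to note that $|\Phi_p(\alpha)|=|\alpha|^{p-1}|\Phi_p(1/\overline\alpha)|$.
\end{proof}

\begin{proposition}\label{prop:height}
Every root $\alpha$ of $F$ satisfies $h(\alpha)\le\dfrac{5\log p}{2(p-1)}$.
\end{proposition}
\begin{proof}
By \eqref{eq:gauss}, the polynomial $F(x)\overline F(x^{p-1})\in\Oc[x]$ takes the value $p$ at every primitive $p$th root of unity. It is therefore equal to $p+\Phi_p(x)B(x)$ for some $B\in\Oc[x]$, and
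\[\Phi_p(\alpha)B(\alpha)=-p.\]
Let $E=K(\alpha)$. Since $B(\alpha)$ is a nonzero algebraic integer, taking norms gives
\[\prod_{\sigma:E\to\C}|\Phi_p(\sigma\alpha)|\le p^{[E:\Q]}.\]
Each $\sigma\alpha$ is a root of $F_{\sigma\circ\chi,t}$, so Lemma \ref{lemma:lower} applies to every factor. We obtain $(p-1)h(\alpha)-\frac32\log p\le\log p$.
\end{proof}

\subsection{Consequence for the factors}

We use the relative form of Dobrowolski's theorem \cite{Dob}. It is due to Amoroso and Zannier \cite{AZ}, and the exponents below to Amoroso and Delsinne.

\begin{theorem}[\cite{AD}]\label{thm:AD}
There is an absolute constant $c>0$ with the following property. Let $L$ be an abelian extension of $\Q$, let $\alpha$ be a nonzero algebraic number which is not a root of unity, and let $d=[L(\alpha):L]$. Then
\[h(\alpha)\ge\frac cd\cdot\frac{(\log\log5d)^3}{(\log2d)^4}.\]
\end{theorem}

\begin{corollary}\label{cor:small}
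For $p$ large enough, every factor of $F$ in $K[x]$ of degree at most $2p/(\log p)^5$ is cyclotomic.
\end{corollary}
\begin{proof}
Suppose that a root $\alpha$ of such a factor is not a root of unity, and let $d=[K(\alpha):K]\le2p/(\log p)^5$. Theorem \ref{thm:AD} gives
\[h(\alpha)\gg\begin{cases}p^{-1/2}(\log p)^{-4}&\text{if }d\le\sqrt p\\ p^{-1}(\log p)(\log\log p)^3&\text{if }d>\sqrt p.\end{cases}\]
Both bounds contradict Proposition \ref{prop:height} when $p$ is large.
\end{proof}

\section{Irreducibility of the non-self-inversive part}\label{sec:flip}

\subsection{Statement of the result}

\begin{theorem}\label{thm:structure}
For $p$ large enough, for every nontrivial $\chi$ and every $1\le t\le p-1$, the polynomial $N_{\chi,t}$ is constant or irreducible over $K$.
\end{theorem}

We start from the idea of Ljunggren \cite{Lju} (see also \cite{Fil}): a factorization $F=GH$ produces a second polynomial $GH^*$ with the same modulus on the unit circle. We will show that this polynomial is again of the form \eqref{eq:defF} up to a scalar, and then compare the two characters and the two shifts.

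\subsection{A characterization by values at roots of unity}

The argument in this subsection is of the kind used for multipliers of difference sets (see e.g. \cite{Tur}). A related characterization of the quadratic Fekete polynomial among those with coefficients $\pm1$ is given in \cite{BCY}.

\begin{proposition}\label{prop:flat}
Let $W\in\Oc[x]$ have degree at most $p-1$. Assume that $W(0)\ne0$, that $W(1)=0$ and that $|W(\zeta)|^2=p$. Then
\[W=\omega F_{\psi,u}\]
for a nontrivial character $\psi$ modulo $p$, an integer $1\le u\le p-1$ and a scalar $\omega$ of modulus $1$.
\end{proposition}
\begin{proof}
The extension $K(\zeta)/K$ is totally ramified at the primes above $p$. Its Galois group consists of the automorphisms $\sigma_k:\zeta\mapsto\zeta^k$ for $k\in\F_p^\times$, and these fix every prime ideal above $p$.

The algebraic integer $\beta=W(\zeta)$ satisfies $\beta\overline\beta=p$. The ideal $(\beta)$ is thus fixed by $\sigma_k$, so that $c_k=\sigma_k(\beta)/\beta$ is a unit. Since $K(\zeta)$ is abelian over $\Q$, all conjugates of $\beta$ have modulus $\sqrt p$, and those of $c_k$ have modulus $1$. By Kronecker's theorem, $c_k$ is a root of unity of $K(\zeta)=\Q(\mu_{p(p-1)})$. We can therefore write uniquely
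\[c_k=\overline{\psi(k)}\,\zeta^{f(k)}\qquad\text{with }\psi(k)\in\mu_{p-1},\ f(k)\in\F_p.\]

The relation $c_{kl}=c_k\,\sigma_k(c_l)$ shows that $\psi$ is a character and that $f(kl)=f(k)+kf(l)$. Exchanging $k$ and $l$ gives $(l-1)f(k)=(k-1)f(l)$, whence $f(k)=-u(k-1)$ with $u=-f(2)$. For $\beta_0=\zeta^u\beta$, we get
\begin{equation}\label{eq:Wvalues}
W(\zeta^k)=\sigma_k(\beta)=\beta_0\,\overline\psi(k)\,\zeta^{-ku}\qquad(k\in\F_p^\times).
\end{equation}

Since $W(1)=0$, the coefficient of $x^n$ in $W$ is, by Fourier inversion,
\[a_n=\frac{\beta_0}p\sum_{k\in\F_p^\times}\overline\psi(k)\zeta^{-k(n+u)}.\]
If $\psi$ were trivial, we would have $a_n\overline{a_n}=1/p$ for $n\not\equiv-u\pmod p$, which is impossible as $a_n\in\Oc$. Hence $\psi$ is nontrivial.

Let $\omega=\beta_0/\tau(\psi)$. By \eqref{eq:gauss} and \eqref{eq:Wvalues}, the polynomials $W$ and $\omega F_{\psi,u}$ agree at all $p$th roots of unity, so they are equal. Finally, $u\not\equiv0\pmod p$ because $W(0)\neq0$.
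\end{proof}

\subsection{Recovering the character and the shift}

\begin{proposition}\label{prop:recover}
Let $\chi,\psi$ be nontrivial characters and assume that $|F_{\chi,t}|=|F_{\psi,u}|$ on the unit circle. For $p$ large enough, one of the following holds:
\begin{enumerate}
\item $\psi=\chi$ and $\|u-t\|\le p^{4/5}$;
\item $\psi=\overline\chi$ and $\|1-u-t\|\le p^{4/5}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The derivative of $\theta\mapsto|F(e^{i\theta})|^2$ is $-2\im\big(\overline{F(x)}\,xF'(x)\big)$ with $x=e^{i\theta}$. Thus the function
\[\rho(v)=\frac{2i}p\im\Big(\overline{F(\zeta^k)}\,\zeta^kF'(\zeta^k)\Big),\qquad v\in\F_p^\times,\ k=v^{-1},\]
is the same for $F_{\chi,t}$ and $F_{\psi,u}$. We compute it for $F=F_{\chi,t}$.

For $j\ne0$ in $\F_p$, we have $\frac1p\sum_{n=0}^{p-1}n\zeta^{-jn}=(\zeta^{-j}-1)^{-1}$. Fourier inversion then gives
\[\zeta^kF'(\zeta^k)=\frac{p-1}2F(\zeta^k)+\sum_{j\ne0}\frac{F(\zeta^{k+j})}{\zeta^{-j}-1}.\]
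By \eqref{eq:gauss}, $\overline{F(\zeta^k)}F(\zeta^{k+j})=p\,\overline\chi(1+jv)\zeta^{-jt}$. Hence
\begin{equation}\label{eq:rho}
\rho(v)=\sum_{j\ne0}\Big(w_j\,\overline\chi(1+jv)-\overline{w_j}\,\chi(1+jv)\Big),\qquad w_j=\frac{\zeta^{-jt}}{\zeta^{-j}-1}.
\end{equation}
We note that $\sum_j|w_j|\ll p\log p$ and that
\[w_1=\frac{i\gamma_t}{2\sin(\pi/p)},\qquad\text{where }\gamma_t=e\Big(\frac{1-2t}{2p}\Big).\]

For nontrivial characters $\nu,\eta$ and $j\in\F_p^\times$, we have
\[\sum_{v\in\F_p^\times}\nu(1+jv)\eta(1+v)=p\,\delta_{j=1}\delta_{\nu=\overline\eta}+O(\sqrt p).\]
Indeed, this is orthogonality if $j=1$, and otherwise the sum over all $v\in\F_p$ is a Jacobi sum times a root of unity. Together with \eqref{eq:rho}, this yields
\[\frac{2\sin(\pi/p)}{ip}\sum_{v\in\F_p^\times}\rho(v)\eta(1+v)=\delta_{\chi=\eta}\,\gamma_t+\delta_{\chi=\overline\eta}\,\overline{\gamma_t}+O(\varepsilon)\]
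with $\varepsilon=p^{-1/2}\log p$. The same computation applies to $F_{\psi,u}$, so that for every nontrivial $\eta$,
\begin{equation}\label{eq:compare}
\delta_{\chi=\eta}\,\gamma_t+\delta_{\chi=\overline\eta}\,\overline{\gamma_t}=\delta_{\psi=\eta}\,\gamma_u+\delta_{\psi=\overline\eta}\,\overline{\gamma_u}+O(\varepsilon).
\end{equation}

If $\chi$ is not real, we take $\eta=\chi$. The left-hand side is $\gamma_t$, of modulus $1$. Hence either $\psi=\chi$ and $\gamma_u=\gamma_t+O(\varepsilon)$, or $\psi=\overline\chi$ and $\overline{\gamma_u}=\gamma_t+O(\varepsilon)$.

If $\chi$ is real, then so is $\psi$, since otherwise $\eta=\psi$ would contradict \eqref{eq:compare}. Thus $\psi=\chi=\overline\chi$, and taking $\eta=\chi$ gives
\[(\gamma_t-\gamma_u)(\gamma_t-\overline{\gamma_u})=2\gamma_t(\re\gamma_t-\re\gamma_u)\ll\varepsilon.\]
One of the two factors on the left is therefore $O(\sqrt\varepsilon)$.

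To conclude, we use that $\overline{\gamma_u}=\gamma_{1-u}$, that $|\gamma_a-\gamma_b|\ge4\|a-b\|/p$ for all integers $a,b$, and that $p\sqrt\varepsilon=o(p^{4/5})$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We first show that in any factorization $F=GH$ over $K$, at least one factor is self-inversive. We may assume that $G$ is monic, so that $G,H\in\Oc[x]$. The polynomial $GH^*$ has the same degree as $F$, does not vanish at $0$, and has the same modulus as $F$ on the unit circle. By Proposition \ref{prop:flat},
\[GH^*=\omega F_{\psi,u},\]
and we are in one of the cases of Proposition \ref{prop:recover}.
\begin{enumerate}
\item Assume that $\psi=\chi$ and $\|u-t\|\le p^{4/5}$. If $u=t$, then $H^*=\omega H$. Otherwise $G$ is a common factor of $F_{\chi,t}$ and $F_{\chi,u}$, so $\deg G\le p^{4/5}$ by Lemma \ref{lemma:shift}. By Corollary \ref{cor:small}, $G$ is cyclotomic, hence self-inversive.
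\item Assume that $\psi=\overline\chi$ and $\|1-u-t\|\le p^{4/5}$. By \eqref{eq:star}, the polynomial $G^*H=(GH^*)^*$ is a scalar multiple of $F_{\chi,u^*}$, and $\|u^*-t\|\le p^{4/5}+1$. The previous argument applies with $G$ and $H$ exchanged.
\end{enumerate}

Suppose now that $N=N_1N_2$ with $N_1,N_2\in K[x]$ nonconstant. Taking $G=SN_1$ and $H=N_2$, we find that $N_1$ or $N_2$ is self-inversive. It then divides both $N$ and $N^*$, which are coprime. This is a contradiction.
\end{proof}

\section{Reductions of the self-inversive part}\label{sec:reductions}

By Theorem \ref{thm:structure} and Corollary \ref{cor:small}, it remains to bound the degree of $S$. As $S$ is monic, its reduction $\widetilde S$ modulo a prime ideal of $\Oc$ has the same degree, and it divides the reductions of $F_{\chi,t}$ and $F_{\overline\chi,t^*}$. Moreover, $\widetilde S(0)\neq0$.

\subsection{Reduction above $p$}

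\begin{proposition}\label{prop:modp}
If $\chi$ has order $m$, then $\deg S_{\chi,t}\le2(p-1)/m$.
\end{proposition}
\begin{proof}
Let $k=(p-1)/m$ and let $g$ be a primitive root modulo $p$. Since $\chi(g)$ has order $m$, it is equal to $\xi^k$ for some primitive $(p-1)$th root of unity $\xi$. Let $\pf$ be the kernel of the morphism $\Oc=\Z[\xi]\to\F_p$ sending $\xi$ to $g$. Then, for all integers $n$,
\[\chi(n)\equiv n^k\quad\text{and}\quad\overline\chi(n)\equiv n^{p-1-k}\pmod\pf.\]

For $1\le a\le p-2$ and $b\in\F_p$, the polynomial $\sum_{n=0}^{p-1}(n+b)^ax^n\in\F_p[x]$ vanishes at $x=1$ to order exactly $p-1-a$. Indeed, for $j\le p-1-a$, the coefficient of $(x-1)^j$ is $\sum_n(n+b)^a\binom nj$. This is the sum over $\F_p$ of a polynomial of degree $a+j$, so it is zero if $a+j<p-1$ and equal to $-1/j!$ if $a+j=p-1$.

Let us write $\widetilde S=(x-1)^rS_1$ with $S_1(1)\ne0$. The reduction of $F_{\overline\chi,t^*}$ vanishes to order $k$ at $1$, so $r\le k$. The reduction of $F_{\chi,t}$ has degree at most $p-1$ and vanishes to order $p-1-k$ at $1$, so $\deg S_1\le k$.
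\end{proof}

\subsection{Reduction above the order of the character}

\begin{proposition}\label{prop:modl}
If the order of $\chi$ is a power of a prime $\ell$, then $\deg S_{\chi,t}\le D(t)$.
\end{proposition}
\begin{proof}
Since $D(1)=p$, we may assume that $t\ge2$. Let $\lf$ be a prime ideal of $\Oc$ above $\ell$, with residue field $\F_\lf$. The nonzero values of $\chi$ are congruent to $1$ modulo $\lf$, so
\[F_{\chi,t}\equiv\Phi_p-x^{p-t}\quad\text{and}\quad F_{\overline\chi,t^*}\equiv\Phi_p-x^{t-1}\pmod\lf.\]
We work in the principal ideal domain $\F_\lf[x,x^{-1}]$. Subtracting these two relations, we get
\begin{equation}\label{eq:divides}
\widetilde S\ \text{ divides }\ x^r-1,\qquad\text{where }r=p+1-2t.
\end{equation}
Thus $x^p\equiv x^{2t-1}$ modulo $\widetilde S$, and
\[0\equiv(x-1)(\Phi_p-x^{t-1})=x^p-x^t+x^{t-1}-1\equiv(x^t+1)(x^{t-1}-1)\pmod{\widetilde S}.\]
It follows that $\widetilde S$ divides
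\[\gcd(x^r-1,\,x^t+1)\cdot\gcd(x^r-1,\,x^{t-1}-1).\]
By B\'ezout's identity, the first factor divides one of $x^{\gcd(r,t)}\pm1$, and the second one divides $x^{\gcd(r,t-1)}-1$. Finally, $\gcd(r,t)=\gcd(p+1,t)$ and $\gcd(r,t-1)=\gcd(p-1,t-1)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{thm:order} and \ref{thm:shift}]
Propositions \ref{prop:modp} and \ref{prop:modl} give the stated bounds for $\deg S$, and these are at most $2p/(\log p)^5$ by hypothesis. Hence $S$ is cyclotomic by Corollary \ref{cor:small}. Its cofactor $N$ is nonconstant, so it is irreducible over $K$ by Theorem \ref{thm:structure}.

There are at most $m$ characters of each order $m$, so at most $(\log p)^{10}$ characters have order less than $(\log p)^5$.

If $D(t)>2p/(\log p)^5$, then $t/(p+1)$ or $(t-1)/(p-1)$ is a fraction in $[0,1]$ with reduced denominator at most $2(\log p)^5$. There are $O((\log p)^{10})$ such fractions.
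\end{proof}

\subsection{Comments on the ranges}\label{subsec:ranges}

Theorem \ref{thm:structure} and Corollary \ref{cor:small} hold for every pair $(\chi,t)$. In the cases not covered by Theorems \ref{thm:order} and \ref{thm:shift}, they still give the following:
\begin{itemize}
\item There are at most $(\log p)^5$ non-cyclotomic irreducible factors.
\item If $\chi$ has order $m\ge3$, then by Proposition \ref{prop:modp} there is an irreducible factor of degree at least $(1-2/m)(p-1)-1$.
\end{itemize}
For the Legendre symbol with $t=1$ or $t=(p+1)/2$, the polynomial $F$ is itself self-inversive. Then $N$ is constant and Section \ref{sec:flip} gives no information.

\section{Cyclotomic factors of Turyn polynomials}\label{sec:cyclotomic}

In this section, $\chi$ is the Legendre symbol. For $n\ge1$, we let
\[T_n=\big\{2\le t\le p-1:\ \Phi_n\text{ divides }F_{\chi,t}(x)/(x-1)\big\}.\]
We will show that these sets are sparse by cutting the range of $t$ into short windows, in which the character sums behave like random walks. Lamzouri and Zaharescu \cite{LZ} used such an averaging for the residues of partial sums of the Legendre symbol, and Perret-Gentil \cite{PG} extended it to other trace functions.

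\subsection{Constraints on the shifts}

\begin{lemma}\label{lemma:constraints}
Let $n\ge1$.
\begin{enumerate}
\item The set $T_n$ meets at most four residue classes modulo $n$.
\item If $t$ and $t+s$ belong to $T_n$, with $s\ge1$, then $\Phi_n$ divides $P_{t,s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $t\in T_n$ and $r=p+1-2t$. We claim that $n$ divides $2r$, which means that $4t\equiv2(p+1)\pmod n$. We may assume that $r\neq0$. Being self-inversive, $\Phi_n$ divides $S_{\chi,t}$, so it divides $x^{|r|}-1$ in characteristic $2$ by \eqref{eq:divides}.

Write $n=2^an'$ with $n'$ odd. In characteristic $2$, the roots of $\Phi_n$ have order $n'$ and multiplicity $\varphi(2^a)$, while the multiplicity of a root of $x^{|r|}-1$ is the largest power of $2$ dividing $r$. Hence $n'\varphi(2^a)$ divides $r$, and the claim follows.

(2) Dividing \eqref{eq:shift} by $1-x$, we see that $\Phi_n$ divides $\Phi_pP_{t,s}$. Moreover, $n\neq p$ by \eqref{eq:gauss}.
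\end{proof}

\subsection{Vanishing of short sums}

We recall the incomplete form of Weil's bound (see e.g. \cite[Theorem 2]{MS}). Let $A\subset[1,p]$ be an arithmetic progression of integers and let $J\subset\F_p$ be nonempty. Then
\begin{equation}\label{eq:weil}
\sum_{t\in A}\prod_{j\in J}\chi(t+j)\ll|J|\sqrt p\log p.
\end{equation}

We fix $n\le p^{1/20}$ and a residue class $c$ modulo $n$. For a positive multiple $s\le p^{1/10}$ of $n$, let
\[A_s=\{1\le t\le p-s:t\equiv c\ (\mathrm{mod}\ n)\},\qquad Z(s)=|\{t\in A_s:\Phi_n\mid P_{t,s}\}|.\]
Note that $|A_s|\le2p/n$, and that $\chi(t+j)=\pm1$ for $t\in A_s$ and $0\le j<s$.

\begin{lemma}\label{lemma:Z}
We have $Z(s)\ll\dfrac p{n\varphi(n)}$. If $s\le\frac13\log p$, we also have $Z(s)\ll\dfrac p{n\sqrt s}$.
\end{lemma}
\begin{proof}
Let $R(a)=\sum_\xi\xi^a$ be the Ramanujan sum, where $\xi$ runs over the primitive $n$th roots of unity. For $t\in A_s$, we have
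\[V(t):=\sum_\xi|P_{t,s}(\xi)|^2=s\varphi(n)+2\sum_{0\le i<j<s}R(j-i)\chi(t+i)\chi(t+j).\]
Since $n$ divides $s$ and $\sum_{a\bmod n}R(a)^2=n\varphi(n)$, we have $\sum_{0\le i,j<s}R(j-i)^2=s^2\varphi(n)$. We expand the square of $V(t)-s\varphi(n)$ and apply \eqref{eq:weil} to the terms coming from two distinct pairs $\{i,j\}$. This gives
\[Z(s)\,s^2\varphi(n)^2\le\sum_{t\in A_s}\big(V(t)-s\varphi(n)\big)^2\ll\frac pns^2\varphi(n)+s^4\varphi(n)^2\sqrt p\log p.\]
The first bound follows, because $s^2\sqrt p\log p\ll p/n^2$.

For the second one, we expand the product $\prod_{j<s}\frac12(1+\epsilon_j\chi(t+j))$ and use \eqref{eq:weil}. Each pattern $(\epsilon_j)\in\{\pm1\}^s$ is equal to $(\chi(t+j))_{0\le j<s}$ for
\[2^{-s}|A_s|+O(s\sqrt p\log p)\]
values of $t\in A_s$. By the Littlewood--Offord lemma of Erd\H{o}s \cite{Erd}, a sum $\sum_{j<s}\epsilon_jz_j$ with fixed nonzero $z_j\in\C$ vanishes for at most $\binom s{\lfloor s/2\rfloor}\ll2^s/\sqrt s$ patterns (one reduces to real $z_j$ by a generic projection). With $z_j=\xi^j$, we obtain
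\[Z(s)\ll\frac p{n\sqrt s}+2^ss\sqrt p\log p.\]
The last term is negligible since $2^s\le p^{1/4}$ and $n\le s$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:almostAll}]
With $n$ and $c$ as above, let $T$ be the set of elements of $T_n$ in the class $c$. Let $L\ge1$ be an integer with $Ln\le p^{1/10}$. We cut $[1,p]$ into at most $2p/(Ln)$ intervals, each containing at most $Ln$ integers. By the Cauchy--Schwarz inequality and Lemma \ref{lemma:constraints} (2),
\[|T|^2\le\frac{2p}{Ln}\Big(|T|+2\sum_{1\le a<L}Z(an)\Big).\]
We insert $|T|\le2p/n$ and the bounds of Lemma \ref{lemma:Z} in the right-hand side, and we sum over the classes allowed by Lemma \ref{lemma:constraints} (1).
\begin{itemize}
\item If $n\le\sqrt{\log p}$, we take $L=\lfloor(\log p)/(3n)\rfloor$. Then
\[|T_n|\ll\frac pn\Big(\frac1L+\frac1{\sqrt{Ln}}\Big)^{1/2}\ll\frac p{n(\log p)^{1/4}}.\]
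\item If $\sqrt{\log p}<n\le p^{1/20}$, we take $L=n$. Since $\varphi(n)\gg n^{4/5}$, we get
\[|T_n|\ll\frac p{n\varphi(n)^{1/2}}\ll\frac p{n^{7/5}}.\]
\end{itemize}
Summing over $n$, we find that
\begin{equation}\label{eq:sumTn}
\sum_{n\le p^{1/20}}|T_n|\ll\frac p{(\log p)^{1/5}}.
\end{equation}

On the other hand, $\sum_{a=1}^M\gcd(a,M)$ is at most $M$ times the number of divisors of $M$. By the divisor bound, there are thus $O(p^{1-1/40})$ values of $t$ with $D(t)>p^{1/30}$.

Let now $t$ satisfy $D(t)\le p^{1/30}$ and lie in none of the sets counted in \eqref{eq:sumTn}. By Proposition \ref{prop:modl} and Corollary \ref{cor:small}, the polynomial $S_{\chi,t}\in\Z[x]$ is a product of polynomials $\Phi_n$ with $\varphi(n)\le p^{1/30}$, hence with $n\le p^{1/20}$ for $p$ large. None of these divides $F_{\chi,t}/(x-1)$, so $S_{\chi,t}=x-1$. Therefore $F_{\chi,t}/(x-1)=N_{\chi,t}$, which is irreducible over $K$ by Theorem \ref{thm:structure}.
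\end{proof}

\end{document}
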